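\documentclass[12pt]{article}
\usepackage{enumerate,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\def\eps{\varepsilon}

\title{Weighted coverings and generalised triangle tilings in 3-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study a tiling problem in $3$-uniform hypergraphs ($3$-graphs): what minimum vertex degree forces an $n$-vertex $3$-graph to split into vertex-disjoint copies of a given $3$-graph $F$? To our knowledge, the answer was previously known, even asymptotically, only for $3$-partite $F$.

We solve the problem for the generalised triangle $F_5=\{123,124,345\}$. For all large $n$ divisible by $5$, the largest minimum vertex degree of an $n$-vertex $3$-graph with no perfect $F_5$-tiling is exactly $\binom{n-1}{2}-\binom{3n/5}{2}$, and we describe all extremal $3$-graphs. We also prove a stability theorem, and show that every balanced blow-up of $F_5$ has the same asymptotic threshold $16/25$. The main step is a weighted covering theorem, one part of whose proof looks at triangles in link graphs, as was done for covering problems by Falgas-Ravry, Markstr\"om and Zhao.
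\end{abstract}

\section{Introduction}

Fix a graph $F$. How large can the minimum degree of a graph be if its vertex set cannot be partitioned into copies of $F$? Corr\'adi and Hajnal~\cite{CH} answered this for triangles, and Hajnal and Szemer\'edi~\cite{HS} for all complete graphs. K\"uhn and Osthus~\cite{KO} later gave the answer for every $F$, up to an additive constant.

Much less is known for $3$-uniform hypergraphs ($3$-graphs). The \emph{degree} of a set of vertices in a $3$-graph $H$ is the number of edges containing it, and $\delta_i(H)$ denotes the least degree of an $i$-set. Thus $\delta_1(H)$ is the \emph{minimum vertex degree} and $\delta_2(H)$ is the \emph{minimum codegree}. An \emph{$F$-tiling} of $H$ is a family of vertex-disjoint copies of $F$ in $H$, and it is \emph{perfect} if it covers $V(H)$. For $n$ divisible by $v(F)$, the \emph{$i$-degree $F$-tiling threshold} is
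\begin{align}
t_i(n,F):=\max\{\delta_i(H):\ v(H)=n,\ H \textrm{ has no perfect $F$-tiling}\}.
\end{align}
Determining these thresholds is one of the main problems surveyed by R\"odl and Ruci\'nski~\cite{RR} and by Zhao~\cite{Zhao}.

Most of the progress concerns codegrees. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} determined $t_2(n,F)$ when $F$ is a single edge, and Mycroft~\cite{Mycroft} determined it asymptotically for complete $3$-partite $F$. It is also known for some $3$-graphs that are not $3$-partite, such as the tetrahedron $K_4^{(3)}$~\cite{KM,LM15} and the $3$-graph $K_4^{(3)-}$ with four vertices and three edges~\cite{HLTZ,LM13}.

For vertex degrees, the threshold for perfect matchings was found asymptotically by H\`an, Person and Schacht~\cite{HPS}, and exactly by K\"uhn, Osthus and Treglown~\cite{KOT} and by Khan~\cite{Khan}. Han, Zang and Zhao~\cite{HZZ} found the asymptotic threshold for all complete $3$-partite $3$-graphs. Lang~\cite{Lang} reduced the asymptotic problem for general $F$ to three extremal problems, on fractional tilings, divisibility and covering. As far as we know, however, $t_1(n,F)$ has not been determined asymptotically for any $F$ that is not $3$-partite. Such an $F$ has positive Tur\'an density, so that even finding one copy of it is a nondegenerate extremal problem.

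The $3$-graphs with fewest edges that are not $3$-partite are $K_4^{(3)-}$ and the \emph{generalised triangle}\footnote{In~\cite{FMZ} this name is given to $K_4^{(3)-}$. We follow~\cite{BKM,MHY}.}
\[F_5:=\bigl([5],\{123,124,345\}\bigr).\]
Frankl and F\"uredi~\cite{FF83}, extending a theorem of Bollob\'as~\cite{Bollobas}, found the Tur\'an number of $F_5$; its Tur\'an density is $\frac29$. Bowtell, Kathapurkar and Mycroft~\cite{BKM} showed that, for large $n$ divisible by $5$, minimum codegree $\frac{2n}{5}$ forces a perfect $F_5$-tiling, and that this is best possible. Under a vertex degree condition, what is known is the threshold for the weaker property that every vertex lies in a copy. Falgas-Ravry, Markstr\"om and Zhao~\cite{FMZ} showed that this \emph{covering} threshold has density $\frac{\sqrt{13}-1}{6}$ for $K_4^{(3)-}$, and Ma, Hou and Yin~\cite{MHY} showed that it has density $\frac14$ for $F_5$.

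In this paper we determine the vertex degree tiling threshold of $F_5$. A set of vertices is \emph{independent} if it contains no edge.

\begin{theorem}\label{thm:exact}
For all sufficiently large $n$ divisible by $5$,
\[t_1(n,F_5)=\binom{n-1}{2}-\binom{3n/5}{2}.\]
Moreover, an $n$-vertex $3$-graph with at least this minimum vertex degree has a perfect $F_5$-tiling if and only if it has no independent set of size $\frac{3n}{5}+1$.
\end{theorem}

We deduce this from a stability theorem, which holds for blow-ups as well. The $3$-graph $F_5(t)$ has five disjoint classes $V_1,\dots,V_5$ of size $t$, and its edges are all triples of the forms $V_1V_2V_3$, $V_1V_2V_4$ and $V_3V_4V_5$. An $n$-vertex $3$-graph is \emph{$\xi$-extremal} if some set of $\lfloor 3n/5\rfloor$ vertices contains at most $\xi n^3$ edges.

\begin{theorem}\label{thm:stability}
For every $t\in\mathbb N$ and $\xi>0$ there are $\gamma>0$ and $n_0$ with the following property. Let $H$ be a $3$-graph on $n\geq n_0$ vertices, where $5t\mid n$, with $\delta_1(H)\geq\left(\frac{16}{25}-\gamma\right)\frac{n^2}{2}$. Then $H$ has a perfect $F_5(t)$-tiling or $H$ is $\xi$-extremal.
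\end{theorem}

This gives the asymptotic threshold for an infinite family of $3$-graphs, which includes every $F_5(t)$.

\begin{theorem}\label{thm:blowups}
Let $F$ be a spanning subgraph of $F_5(t)$ in which no set of fewer than $2t$ vertices meets every edge. Then $t_1(n,F)=\left(\frac{16}{25}+o(1)\right)\binom n2$.
\end{theorem}

Our proof has some resemblance to the covering argument of~\cite{FMZ}. There one takes a vertex lying in no copy of $F$, uses its link graph to locate triples that must be missing, and compares their number with the degrees of the other vertices. Uncovered vertices also arise for tilings. By linear programming duality, an obstruction to tiling is a weighting of the vertices, of average at most $\frac15$, under which almost no copy of $F_5$ has weight less than $1$. The vertices of weight zero are then uncovered by light copies, and in one step (Claim~\ref{clm:triangles}) we look at triangles in their link graphs, as in~\cite{FMZ}. We prove the following weighted covering theorem.

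\begin{theorem}\label{thm:weighted}
For every $\xi>0$ there is $\gamma>0$ such that for every $\eps>0$ there are $c>0$ and $n_0$ with the following property. Let $H$ be a $3$-graph on $n\geq n_0$ vertices that is not $\xi$-extremal, with $\delta_1(H)\geq\left(\frac{16}{25}-\gamma\right)\frac{n^2}{2}$. Let $w:V(H)\to[0,1]$ have total weight at most $n/5$ and vanish on at least $\eps n$ vertices. Then at least $cn^5$ sets of five vertices span a copy of $F_5$ and have weight less than $1$.
\end{theorem}

Several other ingredients are borrowed. Comparing the link graphs of the three vertices of an edge is a familiar step in the study of cancellative $3$-graphs~\cite{Bollobas,KeMu}. The use of the lightest vertices of a dual solution comes from work on fractional matchings~\cite{AFHRRS}. The overall plan, which combines fractional tilings, absorption~\cite{RRS} and a separate extremal case, is standard and is also followed in~\cite{BKM}.

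\subsection*{Structure of the paper}
Section~\ref{sec:weighted} contains the proof of Theorem~\ref{thm:weighted}. In Section~\ref{sec:tiling} we deduce Theorems~\ref{thm:stability}, \ref{thm:blowups} and~\ref{thm:exact}, in this order. Section~\ref{sec:remarks} discusses $K_4^{(3)-}$ and tilings that are not perfect.

\subsection*{Notation}
The \emph{link graph} $H_v$ of a vertex $v$ is the graph on $V(H)$ whose edges are the pairs $xy$ with $vxy\in E(H)$. A \emph{non-edge} is a set of three distinct vertices that is not an edge. We write $e(B)$ for the number of edges inside $B$, and $w(X)=\sum_{v\in X}w(v)$. Lebesgue measure, in one or two dimensions, is denoted by $\lambda$.

\section{Weighted covering in $3$-graphs}\label{sec:weighted}

\subsection{An inequality for monotone functions}
The link graph argument will give three constraints on the distribution of the weights. We first show that only one distribution satisfies them. For $W:[0,1]\to[0,1]$, put
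\[Q_s:=\{(x,z)\in[0,1]^2:\ W(x)+W(z)<s\}.\]

\begin{lemma}\label{lem:monotone}
Let $W:[0,1]\to[0,1]$ be nondecreasing with $\int_0^1W\leq\frac15$. Suppose that $0\leq a\leq b$, that $a+b\geq1$, and that
\[\lambda(Q_a)\leq\frac9{25},\qquad \lambda(Q_b)\leq\frac{27}{50},\qquad \lambda\{x:\ W(x)<\tfrac13\}\leq\frac9{10}.\]
Then $a=b=\frac12$ and $W=0$ on $[0,\frac35)$.
\end{lemma}

\begin{proof}
If $y\leq z$ and $(y,z)\in Q_a$, then $Q_a$ contains $[0,y]\times[0,z]$ and its mirror image. Their union has area $y(2z-y)$. Hence
\begin{align}\label{eq:rect}
W(y)+W(z)\geq a\qquad\textrm{whenever } y\leq z \textrm{ and } y(2z-y)>\tfrac9{25}.
\end{align}
Write $y^*=\frac65-y$ and $I=(\frac15,\frac35)$, and set $\phi(y)=W(y)+W(y^*)$ for $y\in I$. Since
\begin{align}\label{eq:parabola}
y(2y^*-y)=\tfrac9{25}+3\left(y-\tfrac15\right)\left(\tfrac35-y\right)>\tfrac9{25}\qquad(y\in I),
\end{align}
we have $\phi\geq a$ on $I$. Let $Z=\{y\in I:\ \phi(y)\geq b\}$ and $g=\lambda(Z)$.

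\begin{claim}\label{clm:g}
$g\geq\frac{11}{50}$.
\end{claim}
\begin{proof}
This is clear if $Z=I$. Otherwise fix $y_0\in I\setminus Z$, and let $g_1$ and $g_2$ be the measures of $Z_1=Z\cap(\frac15,y_0)$ and $Z_2=Z\cap(y_0,\frac35)$. The region
\[D=\{(x,z):\ 0\leq x\leq z\leq1,\ x\leq z^*\}\]
has area $\frac{17}{50}$. We bound the area of $D\setminus Q_b$, ignoring null sets.

Let $(x,z)\in D\setminus Q_b$. Every $y\in I\cap[x,z^*]$ satisfies $x\leq y$ and $z\leq y^*$, so it lies in $Z$. In particular $y_0\notin[x,z^*]$, which leaves two cases.
\begin{itemize}
\item If $z^*<y_0$, then $z^*\in Z_1$. Moreover either $x\leq\frac15$, or $x\in Z_1$ and $x\leq z^*$. These points have area at most $g_1/5+g_1^2/2$.
\item If $x>y_0$, then both $x$ and $z'=\min(z,z^*)$ lie in $Z_2$, and $x\leq z'$. Each value of $z'$ comes from at most two values of $z$, so these points have area at most $g_2^2$.
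\end{itemize}
The set $Q_b$ is symmetric, and $g_2^2\leq\frac25g_2$. Therefore
\[\frac{27}{50}\geq\lambda(Q_b)\geq\frac{17}{25}-\frac25g_1-g_1^2-2g_2^2\geq\frac{17}{25}-\frac25g-g^2.\]
Thus $g^2+0.4g\geq0.14$, which fails for $g\leq0.22$.
\end{proof}

By Claim~\ref{clm:g},
\begin{align*}
\frac15\geq\int_0^{1/5}W+\int_I\phi&\geq\int_0^{1/5}W+\frac25a+\frac{11}{50}(b-a)\\
&=\int_0^{1/5}W+\frac{a+b}{5}+\frac{b-a}{50}\geq\frac15.
\end{align*}
So equality holds throughout. This gives $a=b=\frac12$, $W=0$ on $[0,\frac15)$, and $\phi=\frac12$ almost everywhere on $I$.

Next let $x\in(\frac35,1)$. By \eqref{eq:parabola} we can choose $y\in I$, slightly smaller than $x^*$, with $\phi(y)=\frac12$ and $y(2x-y)>\frac9{25}$. For all $z$ close to $x$ we have $z<y^*$, and \eqref{eq:rect} gives
\[W(z)\geq\tfrac12-W(y)=W(y^*)\geq W(z).\]
So $W$ is locally constant on $(\frac35,1)$, and hence takes a single value $h$ there. It follows that $h\leq\frac12$ and that $W=\frac12-h$ on $I$.

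Our last hypothesis forces $h\geq\frac13$, so $W\leq\frac16$ on $[0,\frac35)$. If $h<\frac12$, then $Q_{1/2}$ contains both $[0,\frac35)^2$ and $[0,\frac15)\times(\frac35,1)$, contradicting $\lambda(Q_a)\leq\frac9{25}$. Hence $h=\frac12$, and $W=0$ on $[0,\frac35)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}}
Call a set of five vertices \emph{light} if it spans a copy of $F_5$ and has weight less than $1$.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Suppose the theorem fails for some $\xi\in(0,1)$. Then for every $\gamma\in(0,\frac1{100}]$ there are $\eps\in(0,1]$ and a pair $(H,w)$ satisfying the hypotheses, with $n\geq10^4/(\eps\gamma)$ vertices and fewer than $cn^5$ light sets, where
\[c=10^{-6}\eps^2\gamma^2.\]
We study one such pair, and afterwards let $\gamma$ tend to $0$. Write $V=V(H)$, and let $U$ be the set of vertices of weight zero. The degree condition says that for every $v\in V$,
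\begin{align}\label{eq:missing}
\bigl|\{(x,y)\in V^2:\ xy\notin E(H_v)\}\bigr|\leq\left(\tfrac9{25}+\gamma\right)n^2.
\end{align}
Let $p(s)$ be the proportion of pairs $(x,y)\in V^2$ with $w(x)+w(y)\leq s$. Let $a$ and $b$ be the least real numbers with
\[p(a)\geq\tfrac9{25}+2\gamma\qquad\textrm{and}\qquad p(b)\geq\tfrac{27}{50}+3\gamma,\]
respectively. Then $0\leq a\leq b\leq2$.

\begin{claim}\label{clm:edges}
At most $20cn^3/\gamma$ edges of $H$ have weight less than $1-b$.
\end{claim}
\begin{proof}
Let $xyz$ be such an edge. By \eqref{eq:missing}, at most $\frac32(\frac9{25}+\gamma)n^2$ ordered pairs are missing from two or more of $H_x,H_y,H_z$. So at least $\frac32\gamma n^2$ ordered pairs of weight at most $b$ lie in at least two of these link graphs. Among them are at least $\frac34\gamma n^2-3n\geq\gamma n^2/2$ unordered pairs disjoint from $\{x,y,z\}$.

If such a pair $uv$ lies in $H_x$ and $H_y$, say, then $uvx$, $uvy$ and $xyz$ form a copy of $F_5$ of weight less than $1$. Each light set arises from at most ten edges, and the claim follows.
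\end{proof}

\begin{claim}\label{clm:ab}
$a+b\geq1$.
\end{claim}
\begin{proof}
By \eqref{eq:missing} and the choice of $a$, the link graph of each $u\in U$ has at least $\gamma n^2/2$ edges of weight at most $a$. So $H$ has at least $\eps\gamma n^3/6>20cn^3/\gamma$ edges of weight at most $a$. By Claim~\ref{clm:edges}, one of them has weight at least $1-b$.
\end{proof}

\begin{claim}\label{clm:triangles}
Fewer than $\frac9{10}n$ vertices have weight less than $\frac13$.
\end{claim}
\begin{proof}
Suppose the set $S$ of these vertices has size $s\geq0.9n$. For $u\in U$, \eqref{eq:missing} shows that $H_u[S]$ has $e\geq(s^2-0.37n^2)/2\geq0.27s^2$ edges. By Goodman's bound~\cite{Goodman}, it has at least $e(4e-s^2)/(3s)\geq n^3/200$ triangles.

For a triple $X\subseteq S$, let $m(X)$ be the number of $u\in U$ for which $X$ is a triangle of $H_u$. Then $\sum_Xm(X)\geq\eps n^4/200$, and the average of $m(X)$ is at least $0.03\eps n\geq2$. By Jensen's inequality,
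\[\sum_X\binom{m(X)}2\geq\frac{\eps n^4}{200}\cdot\frac{0.03\eps n}{4}>10cn^5.\]
If $xyz$ is a triangle in both $H_u$ and $H_{u'}$, where $u\neq u'$ lie in $U$, then $uxy$, $uxz$ and $yzu'$ form a copy of $F_5$ of weight less than $1$. Each light set is counted at most ten times, so there are more than $cn^5$ light sets, a contradiction.
\end{proof}

List the vertices as $v_1,\dots,v_n$ in nondecreasing order of weight. Define $W(0)=0$ and $W(x)=w(v_{\lceil xn\rceil})$ for $0<x\leq1$. By the minimality of $a$ and $b$, this function satisfies $\lambda(Q_a)<\frac9{25}+2\gamma$ and $\lambda(Q_b)<\frac{27}{50}+3\gamma$.

Now take a sequence of values of $\gamma$ tending to $0$. By Helly's selection theorem, we may pass to a subsequence along which $W$ converges pointwise to a nondecreasing function $W_\infty$, while $a\to a_\infty$ and $b\to b_\infty$. The three sets whose measures are bounded in Lemma~\ref{lem:monotone} are defined by strict inequalities. So Fatou's lemma and Claims~\ref{clm:ab} and~\ref{clm:triangles} show that $W_\infty,a_\infty,b_\infty$ satisfy the hypotheses of that lemma. Hence $b_\infty=\frac12$ and $W_\infty(\frac35-\frac\xi2)=0$.

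Far enough along the subsequence, therefore, $b\leq0.6$ and the first $\lceil(\frac35-\frac\xi2)n\rceil$ vertices all have weight at most $0.1$. By Claim~\ref{clm:edges}, these vertices span at most $20cn^3/\gamma\leq\gamma n^3$ edges. So the first $\lfloor3n/5\rfloor$ vertices span at most $(\gamma+\xi/4)n^3\leq\xi n^3$ edges. This contradicts the assumption that $H$ is not $\xi$-extremal.
\end{proof}

\section{Tiling in $3$-graphs}\label{sec:tiling}

\subsection{Proof of Theorem~\ref{thm:stability}}
We use three known results. The first is the counting form of a theorem of Erd\H os, and follows from five applications of Jensen's inequality.

\begin{lemma}[Erd\H os~\cite{Erdos}]\label{lem:erdos}
For all $t\in\mathbb N$ and $c>0$ there is $c'>0$ such that the following holds for large $n$. If $|V|=n$ and $\mathcal T\subseteq V^5$ has at least $cn^5$ elements, then at least $c'n^{5t}$ subsets of $V$ can be partitioned into $t$-sets $V_1,\dots,V_5$ with $V_1\times\dots\times V_5\subseteq\mathcal T$.
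\end{lemma}

The second is Kahn's form of the Frankl--R\"odl--Pippenger theorem. A \emph{fractional matching} of a hypergraph assigns reals $x_S\geq0$ to its edges so that $\sum_{S\ni v}x_S\leq1$ for each vertex $v$.

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
For all $f\in\mathbb N$ and $\rho>0$ there is $\beta>0$ such that the following holds. If an $f$-uniform hypergraph has a fractional matching $x$ with $\sum_{S\ni u,v}x_S\leq\beta$ for all distinct vertices $u,v$, then it has a matching of size at least $(1-\rho)\sum_Sx_S$.
\end{theorem}

The third is a special case of an absorbing lemma.

\begin{lemma}[Lo, Markstr\"om~{\cite[Lemma 1.1]{LM15}}]\label{lem:absorb}
Let $F$ be a $3$-graph on $f$ vertices and let $\beta,\sigma>0$. There is $\eta>0$ such that the following holds for large $n$. Let $H$ be an $n$-vertex $3$-graph in which, for any two vertices $u$ and $v$, there are at least $\beta n^{f-1}$ sets $S$ of size $f-1$ such that $S\cup\{u\}$ and $S\cup\{v\}$ both span a copy of $F$. Then there is a set $M$ of at most $\sigma n$ vertices such that $H[M\cup L]$ has a perfect $F$-tiling for every $L\subseteq V(H)\setminus M$ with $|L|\leq\eta n$ and $f\mid|L|$.
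\end{lemma}

We first turn Theorem~\ref{thm:weighted} into an almost perfect tiling.

\begin{lemma}\label{lem:almost}
For every $\xi>0$ there is $\gamma>0$ such that the following holds for all $t\in\mathbb N$, $\eta\in(0,1)$ and sufficiently large $n$. If an $n$-vertex $3$-graph $H$ is not $\xi$-extremal and $\delta_1(H)\geq\left(\frac{16}{25}-\gamma\right)\frac{n^2}2$, then $H$ has an $F_5(t)$-tiling covering all but at most $\eta n$ vertices.
\end{lemma}

\begin{proof}
Take $\gamma$ from Theorem~\ref{thm:weighted}. Put $V=V(H)$, $f=5t$, $\rho=\eta/2$ and $\eps=\rho/2$. Let $C$ be a large constant depending only on $\xi$, $t$ and $\eta$. Let $\mathcal K$ be the hypergraph of $f$-sets that span a copy of $F_5(t)$ in $H$.

We claim that $\mathcal K$ has a fractional matching $x$ with $\sum_Sx_S\geq(1-\rho)n/f$ and $x_S\leq Cn^{1-f}$ for all $S$. This suffices: the sets containing any given pair then have total weight at most $C/n$, so Theorem~\ref{thm:kahn} gives a matching of size at least $(1-\eta)n/f$.

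Suppose there is no such $x$. By linear programming duality, there are $y:V\to[0,\infty)$ and $z:\mathcal K\to[0,\infty)$ with $y(S)+z_S\geq1$ for all $S\in\mathcal K$, and
\begin{align}\label{eq:dual}
y(V)+Cn^{1-f}\sum_{S\in\mathcal K}z_S<\frac{(1-\rho)n}{f}.
\end{align}
Set $u(v)=t\,y(v)$, so that $u(V)<(1-\rho)n/5$. Let $s$ be the $\lceil\eps n\rceil$-th smallest value of $u$, counted with multiplicity. Then $(1-\eps)sn\leq u(V)$, and so $5s<(1-\rho)/(1-\rho/2)<1-\rho/2$. Define
\[d=1-\frac\rho2-5s>0\qquad\textrm{and}\qquad w(v)=\min\left\{1,\frac{\max\{u(v)-s,0\}}{d}\right\}.\]
The function $w$ vanishes on at least $\eps n$ vertices. Fewer than $\eps n$ vertices have $u(v)<s$, and $\eps s\leq\rho/10$. Hence
\[d\cdot w(V)\leq u(V)-sn+\eps sn\leq\frac{dn}5.\]
So Theorem~\ref{thm:weighted} gives at least $cn^5$ five-sets $X$ that span $F_5$ and have $w(X)<1$. Each of them satisfies $u(X)<5s+d=1-\rho/2$.

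Order each such $X$ as $(x_1,\dots,x_5)$ according to a copy of $F_5$ on it. Split $[0,1)$ into $\lceil20/\rho\rceil$ intervals of equal length, and keep the largest family $\mathcal T$ of these tuples in which the interval containing $u(x_i)$ depends only on $i$. Lemma~\ref{lem:erdos}, applied to $\mathcal T$, gives at least $c'n^f$ sets $S\in\mathcal K$ with
\[y(S)=\frac{u(S)}t<1-\frac\rho2+5\cdot\frac\rho{20}=1-\frac\rho4.\]
Here $c'>0$ does not depend on $C$. Each of these sets has $z_S>\rho/4$, which contradicts \eqref{eq:dual} once $C\geq4/(c'\rho)$.
\end{proof}

Next we check the hypothesis of the absorbing lemma.

\begin{lemma}\label{lem:closed}
For every $t\in\mathbb N$ there is $\beta>0$ such that, for large $n$, every $n$-vertex $3$-graph $H$ with $\delta_1(H)\geq0.63\frac{n^2}2$ satisfies the hypothesis of Lemma~\ref{lem:absorb} for $F=F_5(t)$.
\end{lemma}

\begin{proof}
Any two link graphs have at least $0.26n^2$ ordered pairs in common. Call a pair of vertices \emph{thin} if its degree is less than $n/100$. If a vertex $x$ lies in $\theta n$ thin pairs, then
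\[0.63n^2\leq2\deg(x)\leq(1-\theta)^2n^2+0.02n^2,\]
so $\theta\leq0.22$. Thus at most $0.22n^2$ ordered pairs are thin.

Fix two vertices $u$ and $v$. At least $0.04n^2$ ordered pairs $(x_3,x_4)$ lie in $H_u\cap H_v$ and are not thin. For each of them there are at least $0.01n$ vertices $x_5$ with $x_3x_4x_5\in E(H)$, and at least $0.26n^2$ ordered pairs $(x_1,x_2)$ in $H_{x_3}\cap H_{x_4}$. For large $n$, at least $10^{-4}n^5$ of the resulting tuples $(x_1,\dots,x_5)$ avoid $u$ and $v$.

Apply Lemma~\ref{lem:erdos} to these tuples. From each set it provides, delete one vertex of $V_5$. The remaining set $S$ spans $F_5(t)$ together with either $u$ or $v$. Each $S$ arises at most $n$ times, so there are at least $c'n^{5t-1}$ such sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $\gamma_0\leq\frac1{100}$ be given by Lemma~\ref{lem:almost} for $\xi/2$. Put $\gamma=\gamma_0/2$ and $\sigma=\min\{\gamma_0,\xi\}/4$. Suppose $H$ is not $\xi$-extremal. Lemmas~\ref{lem:closed} and~\ref{lem:absorb} give $\eta\in(0,1)$, independent of $H$, and an absorbing set $M$ with $|M|\leq\sigma n$. Taking $L=\emptyset$ shows that $5t\mid|M|$.

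The $3$-graph $H-M$ has minimum vertex degree at least $(\frac{16}{25}-\gamma_0)\frac{n^2}2$. It is not $\frac\xi2$-extremal, since adding at most $\sigma n+1$ vertices to a set adds at most $\xi n^3/2$ edges. By Lemma~\ref{lem:almost}, it has an $F_5(t)$-tiling whose uncovered set $L$ has size at most $\eta n$. As $5t\mid|L|$, we can complete this tiling with a perfect tiling of $H[M\cup L]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blowups}}
For $n$ divisible by $5$, let $H_n^\star$ have vertex set $A\sqcup B$, where $|A|=\frac{2n}5-1$ and $|B|=\frac{3n}5+1$. Its edges are all the triples that meet $A$. Then
\begin{align}\label{eq:construction}
\delta_1(H_n^\star)=\binom{n-1}2-\binom{3n/5}2=\left(\frac{16}{25}+o(1)\right)\binom n2.
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:blowups}]\

\noindent\textbf{Lower bound:} every copy of $F$ in $H_n^\star$ has at least $2t$ vertices in $A$. A perfect tiling would therefore need $2t\cdot\frac n{5t}>|A|$ vertices of $A$, so none exists.

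\noindent\textbf{Upper bound:} fix $\eps>0$, and suppose $\delta_1(H)\geq(\frac{16}{25}+\eps)\frac{n^2}2$. If $|B|=\frac{3n}5$, then every vertex of $B$ lies in at least $\eps n^2/2$ edges inside $B$, so $e(B)\geq\eps n^3/10$. Thus $H$ is not $\frac\eps{20}$-extremal. For large $n$ divisible by $5t$, Theorem~\ref{thm:stability} gives a perfect $F_5(t)$-tiling, and this contains a perfect $F$-tiling.
\end{proof}

No vertex of $F_5$ meets all three edges, and $F_5(t)$ contains $t$ disjoint copies of $F_5$. So Theorem~\ref{thm:blowups} does apply to $F=F_5(t)$.

\subsection{Proof of Theorem~\ref{thm:exact}}
The extremal case ends with an application of the following result.

\begin{theorem}[Daykin, H\"aggkvist~\cite{DH}]\label{thm:DH}
An $r$-partite $r$-uniform hypergraph with parts of size $m$, in which every vertex has degree at least $(1-\frac1r)m^{r-1}$, has a perfect matching.
\end{theorem}

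\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $N=\frac{3n}5$.

\noindent\textbf{Lower bound:} every copy of $F_5$ has at least two vertices outside any independent set. So a $3$-graph with an independent set of size $N+1$ has no perfect $F_5$-tiling. This applies to $H_n^\star$, whose minimum degree is given by \eqref{eq:construction}.

\noindent\textbf{Upper bound:} a $3$-graph with an independent set of size $N+1$ has minimum vertex degree at most $\binom{n-1}2-\binom N2$. So it is enough to find a perfect $F_5$-tiling in every $H$ which has no such independent set and in which
\begin{align}\label{eq:nonedges}
\textrm{every vertex lies in at most $\tbinom N2$ non-edges.}
\end{align}
Put $\alpha=10^{-4}$ and $\xi=\alpha^5/4$. By Theorem~\ref{thm:stability} with $t=1$, we may assume that some $N$-set $B_0$ has $e(B_0)\leq\xi n^3$. Let $A_0=V(H)\setminus B_0$.

We begin by adjusting this partition. Let $\ell(v)$ be the number of edges of $H_v$ inside $B_0$. Each vertex $v$ lies in at least $\binom{N-1}2-\ell(v)$ non-edges $vxy$ with $x,y\in B_0$. By \eqref{eq:nonedges},
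\begin{align}\label{eq:cross}
\textrm{$v$ lies in at most $\ell(v)+n$ non-edges $vxy$ with $\{x,y\}\not\subseteq B_0$.}
\end{align}
Summing over $v\in B_0$, at most $3\xi n^3+n^2\leq4\xi n^3$ non-edges meet both $A_0$ and $B_0$.

Let $B=\{v:\ \ell(v)\leq\alpha n^2\}$ and $A=V(H)\setminus B$. Then $|B_0\setminus B|\leq3\xi n/\alpha$. Each vertex of $B\setminus B_0$ forms a non-edge with at least $n^2/10$ pairs from $B_0$, so $|B\setminus B_0|\leq40\xi n$. Hence $|B\triangle B_0|\leq\alpha^4n$. Together with \eqref{eq:cross}, this gives the following.
\begin{enumerate}[(i)]
\item Every $v\in B$ lies in at most $2\alpha n^2$ non-edges that meet $A$, and in at most $2\alpha n^2$ edges inside $B$.
\item For every $v\in A$, the graph $H_v$ has at least $\alpha n^2/2$ edges inside $B$.
\item At most $\alpha^4n^3$ non-edges meet both $A$ and $B$.
\end{enumerate}
Call $v\in A$ \emph{bad} if it forms a non-edge with more than $\alpha n^2$ pairs from $B$. By (iii), there are at most $\alpha^3n$ bad vertices. Set $j=|B|-N$, so that $|j|\leq\alpha^4n$.

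In Steps 1 and 2 below we choose at most $|j|+\alpha^3n$ disjoint copies of $F_5$. So at most $\alpha^2n$ vertices are ever in use, and they meet at most $\alpha^2n^2$ pairs. Two kinds of choice are therefore always available.
\begin{itemize}
\item By (ii), every unused $v\in A$ lies in an edge $vxy$ with $x,y\in B$ unused.
\item By (i), for any edge $xyz$ with $x,y\in B$, the graph $H_x\cap H_y$ contains an unused pair of type $AB$ and an unused pair of type $AA$, both avoiding $z$. Either pair extends $xyz$ to a copy of $F_5$.
\end{itemize}

\medskip\noindent\textbf{Step 1: balancing.} Suppose first that $j\geq1$. We claim that $B$ contains $j$ disjoint edges. For $j=1$ this holds because $B$ is not independent. For $j\geq2$, \eqref{eq:nonedges} shows that each vertex of $B$ lies in at least $\binom{N+j-1}2-\binom N2\geq(j-1)N$ edges inside $B$. Hence
\[e(B)\geq(j-1)\frac{N^2}3>3(j-1)\cdot2\alpha n^2.\]
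By (i), no set of at most $3(j-1)$ vertices meets all edges inside $B$. So a maximal matching in $B$ has at least $j$ edges, as claimed. Reserve $j$ disjoint edges in $B$, and extend each by a pair of type $AB$. This gives $j$ disjoint copies of $F_5$, each with one vertex in $A$.

If $j<0$, take instead $|j|$ edges of type $ABB$ one at a time, and extend each by a pair of type $AA$. This gives $|j|$ disjoint copies of $F_5$, each with three vertices in $A$. If $j=0$, do nothing. In all cases $2(\frac n5-|j|)$ vertices of $A$ and $3(\frac n5-|j|)$ vertices of $B$ remain unused.

\medskip\noindent\textbf{Step 2: covering the bad vertices.} While there is an unused bad vertex $v$, choose an edge $vxy$ with $x,y\in B$ unused, and extend it by a pair of type $AB$. Each such copy has two vertices in $A$ and three in $B$. At the end, the unused sets $A'\subseteq A$ and $B'\subseteq B$ have sizes $2m$ and $3m$ for some $m\geq n/6$, and $A'$ contains no bad vertex.

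\medskip\noindent\textbf{Step 3: completing the tiling.} Split $A'$ into $m$-sets $V_1,V_5$ and $B'$ into $m$-sets $V_2,V_3,V_4$. Let $\mathcal J$ be the $5$-partite hypergraph of tuples $(x_1,\dots,x_5)\in V_1\times\dots\times V_5$ for which $x_1x_2x_3$, $x_1x_2x_4$ and $x_3x_4x_5$ are edges of $H$. All three triples have type $ABB$.

Fix $v\in A'\cup B'$, and consider the $m^4$ tuples through $v$. Since $v$ lies in at most $2\alpha n^2$ non-edges of type $ABB$, a required triple involving $v$ is missing in at most $2\alpha n^2m^2\leq72\alpha m^4$ of them. By (iii), a required triple not involving $v$ is missing in at most $\alpha^4n^3m\leq72\alpha m^4$ of them. So $v$ has degree at least $(1-216\alpha)m^4\geq\frac45m^4$ in $\mathcal J$.

By Theorem~\ref{thm:DH}, $\mathcal J$ has a perfect matching. Together with the copies from Steps 1 and 2, it forms a perfect $F_5$-tiling of $H$.
\end{proof}

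\section{Concluding remarks}\label{sec:remarks}
For $F_5$, the vertex degree densities that force one copy, a covering and a perfect tiling are now all known. They are $\frac29$, $\frac14$ and $\frac{16}{25}$, respectively. We close with two questions that our argument does not answer.

\subsection{Tilings with $K_4^{(3)-}$}
Let $\pi$ be the Tur\'an density of $K_4^{(3)-}$. Take all triples meeting a set of $\frac n4-1$ vertices, and place on the remaining vertices a $K_4^{(3)-}$-free $3$-graph with asymptotically largest minimum degree. This standard construction has no perfect $K_4^{(3)-}$-tiling, and its minimum degree has density $(7+9\pi)/16$. Since $\pi\geq\frac27$~\cite{FF84}, this is at least $\frac{67}{112}=0.598\ldots$, well above the covering density found in~\cite{FMZ}.

\begin{conjecture}
$t_1(n,K_4^{(3)-})=\left(\frac{7+9\pi}{16}+o(1)\right)\binom n2$.
\end{conjecture}

\subsection{Smaller tilings}
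For $0<x\leq\frac15$, there are two natural ways to avoid $xn$ disjoint copies of $F_5$. One is to take all triples meeting a set of just under $2xn$ vertices. The other is to take all triples meeting a set of just under $xn$ vertices, and to add a balanced complete $3$-partite $3$-graph on the rest. Theorem~\ref{thm:exact} shows that the first is optimal at $x=\frac15$, while the second is better for small $x$.

\begin{problem}
For every $0<x<\frac15$, is the minimum vertex degree that forces $xn$ disjoint copies of $F_5$ equal to
\[\left(1-\min\left\{(1-2x)^2,\ \tfrac79(1-x)^2\right\}+o(1)\right)\binom n2\,?\]
\end{problem}

\end{document}
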